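# Short Proofs of the Zarankiewicz Bounds for Ferrers Dimension Three and Grid Intersection Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chalermsook, Orgo and Zarsav proved a dichotomy for $K_{k,k}$-free bipartite graphs with $n$ vertices on each side: in Ferrers dimension three there are at most $9n(k-1)$ edges, while in dimension four there can be $\Omega(nk\log n/\log\log n)$. They also proved the bound $54n(k-1)$ for grid intersection graphs. We give shorter proofs of both upper bounds, with better constants. One application of the pigeonhole principle gives $6n(k-1)$ in Ferrers dimension three, and one left-to-right sweep gives $7n(k-1)$ for grid intersection graphs. The known four-dimensional construction is included, so that no outside result is used.

## 1 Introduction

How many edges can a bipartite graph with $n$ vertices on each side have if it contains no $K_{k,k}$? This is the Zarankiewicz problem. For fixed $k$, the Kővári–Sós–Turán theorem [12] gives the upper bound $O(n^{2-1/k})$, and the true maximum is superlinear for every $k\ge 2$.

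The answer can be far smaller when adjacency is defined geometrically. For several classes studied by Chan and Har-Peled [3] it is $O(nk)$, which matches the trivial example $K_{k-1,n}$ up to a constant factor. Chalermsook, Orgo and Zarsav [2] determined the Ferrers dimensions in which such a bound holds, and they obtained an explicit bound of the same order for horizontal and vertical segments. This note simplifies the proofs of these two results.

### 1.1 Our contributions

A **chain graph** is a bipartite intersection graph of points and rightward rays on a line. The class $\mathsf{CHAIN}^d$ consists of the intersections of $d$ chain graphs on a common vertex set. Its members are the graphs of **Ferrers dimension** at most $d$. The class $\mathsf{GIG}$ of **grid intersection graphs** consists of the bipartite intersection graphs of horizontal and vertical segments in the plane.

For a class $\mathcal C$, let $Z_{\mathcal C}(m,n;k,k)$ be the largest number of edges in a $K_{k,k}$-free member with sides of sizes $m$ and $n$. We write $Z_{\mathcal C}(n;k)$ when $m=n$. Logarithms are to base two.

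The first result is the dichotomy theorem of [2], with $6$ in place of $9$.

**Theorem 1 (Dichotomy).** *Let $n$ and $k$ be positive integers.*

- *$Z_{\mathsf{CHAIN}^3}(n;k)\le 6n(k-1)$.*
- *If $k\ge2$ and $N=n/(k-1)\ge4$, then $Z_{\mathsf{CHAIN}^4}(n;k)\ge \frac14\, n(k-1)\,\frac{\log N}{\log\log N}$.*

The lower bound is $\Omega(nk\log n/\log\log n)$ for every fixed $k\ge2$, and uniformly for $2\le k\le n^{1-\varepsilon}$ with $\varepsilon>0$ fixed. The proof in [2] yields the same expression in $N$. The form with $\log n$ needs some restriction on $k$, since there are no edges when $k=1$ and never more than $n^2$.

The second result is the other main theorem of [2], with $7$ in place of $54$.

**Theorem 2.** *$Z_{\mathsf{GIG}}(n;k)\le 7n(k-1)$ for all positive integers $n$ and $k$.*

| Class | Bound here | Bound in [2] | Argument here |
|---|---|---|---|
| $\mathsf{CHAIN}^3$ | $6n(k-1)$ | $9n(k-1)$ | pigeonhole principle (Section 4) |
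| $\mathsf{GIG}$ | $7n(k-1)$ | $54n(k-1)$ | one sweep (Section 5) |

Both proofs follow one plan. Each vertex on one side marks $O(k)$ of its edges, chosen simply by rank. Too many unmarked edges in one place then exhibit a $K_{k,k}$.

**Comparison to known results:** For dimension three, [2] passes to a model with segments and bottomless rectangles and defines three partial orders. It then bounds "bulky" edges by a nesting argument and "thin" edges by double counting comparable pairs. We owe to that proof the idea of charging $k-1$ edges per coordinate to each vertex on one side. Here these edges are defined by rank, so their number needs no proof, and the pigeonhole principle replaces the partial orders and the double count.

For grid intersection graphs, [2] uses two schemes of fractional payments and several geometric lemmas. Chan, Keller and Smorodinsky [4] adapt that argument to unbalanced bicliques, and their bound is applied in [5]. As noted in [5, 10], an $O(nk)$ bound also follows from the separator methods of Fox and Pach [8]. Hunter, Milojević, Sudakov and Tomon [10] derive it from their theorem on induced $C_4$-free subgraphs, the Kühn–Osthus theorem and a density theorem for semialgebraic graphs. They remark that they could not find a completely elementary proof.

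Our sweep is closest to two earlier arguments. Keller and Smorodinsky [11] count tuples of consecutive horizontal segments and obtain $O(k^6n)$. Dean et al. [7] and Geneson and Shen [9] count the changes in visibility that occur at endpoints of bars. Setting aside the extreme crossings of each vertical segment also appears in [2]. The step we add is to follow $2(k-1)$ consecutive segments until half of them have been lost, which makes the dependence on $k$ linear.

**Further related works:** The lower bound in Theorem 1 is not new. It comes from Chazelle's construction of points and rectangles [6]; see also [1, 3, 14]. Appendix A gives a digit-reversal version of it, followed by the vertex duplication used in [2, 10]. Smorodinsky [13] surveys geometric Zarankiewicz problems.

## 2 Preliminaries

Throughout, $G=(U\cup V,E)$ is bipartite and $N(v)$ is the neighborhood of $v$. A $K_{1,1}$-free graph has no edges, so we assume $k\ge2$ and put
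$$a=k-1.$$
When we select the $r$ largest members of a set, ties are broken arbitrarily, and we take the whole set if it has fewer than $r$ members.

For $p,q\in\mathbb R^d$, we say that $p$ is **below** $q$, and $q$ is **above** $p$, if $p_i\le q_i$ for all $i$. We call $G$ a **dominance graph** in $\mathbb R^d$ if its vertices can be placed at points of $\mathbb R^d$, not necessarily distinct, so that $u\in U$ and $v\in V$ are adjacent exactly when $u$ is below $v$. If $k$ vertices of $U$ are below a point $q$ and $k$ vertices of $V$ are above $q$, then these vertices form a $K_{k,k}$.

**Observation 3.** *Dominance graphs in $\mathbb R^d$ belong to $\mathsf{CHAIN}^d$. Conversely, every connected component of a graph in $\mathsf{CHAIN}^d$ is a dominance graph in $\mathbb R^d$.*

*Proof.* Replacing each ray by its starting point identifies chain graphs with dominance graphs in $\mathbb R$, and negating all numbers exchanges the roles of the two sides. Use one coordinate for each of the $d$ chain graphs. On a connected component they all induce the same bipartition, because a connected graph has only one. ∎

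## 3 Warm-up

The following planar bound is known [2] and is not needed later. It shows the marking argument in its simplest form.

**Proposition 4.** *A $K_{k,k}$-free dominance graph in $\mathbb R^2$ has at most $a(|U|+|V|)$ edges.*

*Proof.* Each $u\in U$ marks the $a$ edges $uv$ with the largest $v_2$. Suppose that some $v\in V$ is joined to $k$ vertices by unmarked edges, and let $u$ be one of them with the largest first coordinate. These $k$ vertices are below $(u_1,v_2)$. The vertex $v$ and the $a$ neighbors marked by $u$ are above that point, so we have a $K_{k,k}$. Hence each $v$ has at most $a$ unmarked edges. ∎

## 4 Graphs of Ferrers Dimension Three

Let $G$ be a $K_{k,k}$-free dominance graph in $\mathbb R^3$. For each $u\in U$ and each $i\in\{1,2,3\}$, **mark** the $a$ edges $uv$ with the largest $v_i$. At most $3a|U|$ edges are marked.

**Lemma 5.** *Every $v\in V$ has at most $3a-2$ unmarked edges.*

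*Proof.* Otherwise, let $T$ be a set of $3a-1$ vertices joined to $v$ by unmarked edges. Let $T_i$ consist of the $a$ members of $T$ with the largest $i$-th coordinate. Since $|T|<3a$, two of $T_1,T_2,T_3$ share a vertex $u$. By symmetry, assume $u\in T_1\cap T_2$, and put
$$q=(u_1,u_2,v_3).$$

As $|T_1\cup T_2|\le 2a-1$, at least $a$ members $u'$ of $T$ lie outside $T_1\cup T_2$. Each satisfies $u'_1\le u_1$, $u'_2\le u_2$ and $u'_3\le v_3$. Together with $u$, they give $k$ vertices of $U$ below $q$.

As $uv$ is unmarked, $u$ has $a$ other neighbors $v'$ with $v'_3\ge v_3$. Each also satisfies $v'_1\ge u_1$ and $v'_2\ge u_2$. Together with $v$, they give $k$ vertices of $V$ above $q$. Thus $G$ contains a $K_{k,k}$, a contradiction. ∎

**Theorem 6.** *$Z_{\mathsf{CHAIN}^3}(m,n;k,k)\le 3(k-1)(m+n)$.*

*Proof.* By Observation 3 and Lemma 5, each connected component has at most $3a$ times as many edges as vertices. Sum over the components. ∎

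*Proof of Theorem 1.* The upper bound is Theorem 6 with $m=n$.

For the lower bound, let $d=\lfloor\log N/\log\log N\rfloor$. Since $N\ge4$, we have $1\le d\le\log N$ and $d\ge\frac12\log N/\log\log N$. Moreover,
$$d^d\le(\log N)^{\log N/\log\log N}=N.$$
Lemma 11 in Appendix A therefore gives $Z_{\mathsf{CHAIN}^4}(n;k)\ge dn(k-1)/2$, as required. ∎

## 5 Grid Intersection Graphs

Let $U$ consist of $m$ horizontal segments and $V$ of $n$ vertical segments, and suppose that their bipartite intersection graph is $K_{k,k}$-free. Fix an order of $U$ by increasing height, breaking ties arbitrarily. Each $v\in V$ **marks** the edges to its last $2a$ neighbors in this order. At most $2an$ edges are marked.

### 5.1 Windows and Phases

Sweep a vertical line from left to right, keeping the horizontal segments that meet it in a list $L$, in the fixed order. Each step inserts one horizontal segment, deletes one, or visits one vertical segment. At a common $x$-coordinate, insertions come first, then visits, then deletions, so no general position assumption is needed. When $v$ is visited, $N(v)$ is a block of consecutive members of $L$.

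The **window** of $h\in L$ is the set of the next $2a$ members of $L$ after $h$, or all later members if there are fewer. A **loss** for $h$ is a step at which a segment leaves the window of $h$ while $h$ stays in $L$. Cut the time that $h$ spends in $L$ at its $k$-th loss, its $2k$-th loss, and so on. The periods strictly between the cuts, including the first and last periods, are the **phases** of $h$. Each phase contains at most $a$ losses. An edge $hv$ belongs to the phase of $h$ in which $v$ is visited.

**Lemma 7.** *Each loss removes exactly one member of a window, and there are at most $5m$ phases in total.*

*Proof.* Inserting or deleting a segment $g$ can cause a loss only for the at most $2a$ segments immediately before $g$ in $L$. Each of their windows loses at most one member: its last member when $g$ is inserted, and $g$ itself when $g$ is deleted. There are $2m$ insertions and deletions, hence at most $4am$ losses. The number of phases is therefore at most $m+4am/k\le5m$. ∎

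**Lemma 8.** *At most $a$ unmarked edges belong to any one phase.*

*Proof.* If $hv$ is unmarked, then $v$ has at least $2a$ neighbors after $h$. Since $N(v)$ is a block of $L$ when $v$ is visited, the window of $h$ at that moment has $2a$ members, and all of them meet $v$.

Suppose that $k$ unmarked edges $hv_1,\dots,hv_k$, listed in order of visit, belong to one phase of $h$. When $v_1$ is visited, the window has $2a$ members. At most $a$ of them leave during the phase, so at least $a$ are in the window at all $k$ visits. These $a$ segments and $h$ meet each of $v_1,\dots,v_k$. This is a $K_{k,k}$, a contradiction. ∎

**Theorem 9.** *With $m$ horizontal and $n$ vertical segments, $Z_{\mathsf{GIG}}(m,n;k,k)\le(k-1)(5m+2n)$.*

*Proof.* There are at most $2an$ marked edges and, by Lemmas 7 and 8, at most $5am$ unmarked edges. ∎

*Proof of Theorem 2.* Take $m=n$ in Theorem 9. ∎

**Remark 10.** Suppose instead that no $s$ horizontal and $t$ vertical segments form a biclique. Run the same proof with $a=s-1$, cutting at every $s$-th loss. Each phase then has at most $t-1$ unmarked edges, so $|E|\le5(t-1)m+2(s-1)n$. This lowers the two constants $27$ in [4, Proposition 2.4] to $5$ and $2$.

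## References

[1] A. Basit, A. Chernikov, S. Starchenko, T. Tao and C.-M. Tran. Zarankiewicz's problem for semilinear hypergraphs. *Forum of Mathematics, Sigma* 9, 2021.

[2] P. Chalermsook, L. Orgo and M. Zarsav. On geometric bipartite graphs with asymptotically smallest Zarankiewicz numbers. *GD 2025*, LIPIcs 357, Article 21. arXiv:2510.20737.

[3] T. M. Chan and S. Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. *SODA 2023*. arXiv:2112.14829.

[4] T. M. Chan, C. Keller and S. Smorodinsky. On Zarankiewicz's problem for intersection hypergraphs of geometric objects. arXiv:2412.06490.

[5] T.-W. Chao, Z. Dong, H. Liu, X. Shu and S. Wang. A dichotomy for hypergraph Zarankiewicz problems on axis-parallel boxes. arXiv:2604.20815.

[6] B. Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. *Journal of the ACM* 37(2):200–212, 1990.

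[7] A. M. Dean, W. Evans, E. Gethner, J. D. Laison, M. A. Safari and W. T. Trotter. Bar $k$-visibility graphs. *Journal of Graph Algorithms and Applications* 11(1):45–59, 2007.

[8] J. Fox and J. Pach. A separator theorem for string graphs and its applications. *Combinatorics, Probability and Computing* 19(3):371–390, 2010.

[9] J. Geneson and L. Shen. Linear bounds on matrix extremal functions using visibility hypergraphs. arXiv:1410.3147.

[10] Z. Hunter, A. Milojević, B. Sudakov and I. Tomon. $C_4$-free subgraphs of high degree with geometric applications. arXiv:2506.23942.

[11] C. Keller and S. Smorodinsky. Zarankiewicz's problem via $\epsilon$-$t$-nets. *SoCG 2024*. arXiv:2311.13662.

[12] T. Kővári, V. T. Sós and P. Turán. On a problem of K. Zarankiewicz. *Colloquium Mathematicum* 3:50–57, 1954.

[13] S. Smorodinsky. A survey of Zarankiewicz problems in geometry. arXiv:2410.03702.

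[14] I. Tomon. Coloring lines and Delaunay graphs with respect to boxes. arXiv:2301.10129.

## A Lower Bounds

**Lemma 11.** *If $d\ge1$ and $ad^d\le n$, then $Z_{\mathsf{CHAIN}^4}(n;k)\ge adn/2$.*

*Proof.* Let $r=\lfloor n/(ad^d)\rfloor$, so that $n/2\le ard^d\le n$. Let $U$ be the set of words $w_0w_1\cdots w_d$ with $w_0\in\{1,\dots,r\}$ and all other letters in $\{1,\dots,d\}$. A *line* is obtained by choosing a position $i\in\{1,\dots,d\}$, fixing the letters in all other positions, and letting $w_i$ vary. Let $V$ be the set of lines, and join each line to its $d$ words. Then $|U|=|V|=rd^d$. Two distinct words lie on at most one common line, so this graph is $K_{2,2}$-free.

Let $x(w)$ be the rank of $w$ in lexicographic order, and let $y(w)$ be its rank when words are compared from right to left. A line consists of the words with a given prefix and a given, possibly empty, suffix. The prefix condition has the form $x^-\le x(w)\le x^+$, and the suffix condition has the form $y^-\le y(w)\le y^+$. Hence $w$ lies on the line exactly when
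$$(x(w),-x(w),y(w),-y(w))\quad\text{is below}\quad(x^+,-x^-,y^+,-y^-).$$
So we have a dominance graph in $\mathbb R^4$.

Replace each vertex by $a$ copies at the same point. Any $k$ vertices on one side include copies of two different original vertices, so the new graph is $K_{k,k}$-free. It has $ard^d$ vertices on each side and $ard^d\cdot ad\ge adn/2$ edges. Finally, fill both sides up to $n$ with isolated vertices, giving those in $U$ a very large first coordinate and those in $V$ a very negative one. By Observation 3, the resulting graph is in $\mathsf{CHAIN}^4$. ∎
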